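\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dK}{\mathrm K}
\newcommand{\be}{\mathbf e}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of Lemma \ref{#1}.}\ }
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{A Short Proof of the Theorem on Maximal Delay of Stability Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an analytic slow--fast system, slow passage through a Poincar\'e--Andronov--Hopf bifurcation destabilises the motion only after a delay. Neishtadt proved that if the relevant singularity in complex slow time is a generic saddle-node, then the Stokes lines of this singularity determine the maximal delay, with accuracy $O(\eps|\ln\eps|)$. We give a short proof of this theorem, with the same accuracy and for any numbers of fast and slow variables. It rests on one estimate for the time derivative of the solution, obtained by a maximum principle in domains bounded by slightly tilted Stokes lines. The estimate shows that the delay lasts until the buffer point. It also shows that a longer delay would produce a solution of a Riccati equation that does not exist. Normal forms and the calculation of an exponentially small splitting are not needed.
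\end{abstract}

\section{Introduction}

When a parameter of a dynamical system drifts slowly through a critical value, the system need not respond at the moment of crossing. At a Poincar\'e--Andronov--Hopf bifurcation in an analytic system, oscillations appear only after the parameter has moved a finite distance further. This is {\it stability loss delay}. The delay often has an upper limit, {\it a buffer point}, shared by all solutions that approach the equilibrium early enough. This paper gives a short proof of a theorem of Neishtadt \cite{nei26} that locates the buffer point in a generic situation.

\medskip
The setting is the slow--fast system
\begin{equation}\label{system}
\frac{dx}{dt}=f(x,\kappa,\eps),\qquad \frac{d\kappa}{dt}=\eps g(x,\kappa,\eps),\qquad x\in\mR^n,\ \kappa\in\mR^m,
\end{equation}
with a small parameter $\eps>0$. Let $X(\kappa)$ be a non-degenerate equilibrium of {\it the fast system} $dx/dt=f(x,\kappa,0)$. In {\it the slow time} $\tau=\eps t$, the drift along this equilibrium is governed by {\it the slow system}
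\begin{equation}\label{slow}
\kappa'=g(X(\kappa),\kappa,0).
\end{equation}
A prime denotes $d/d\tau$. Along a solution of (\ref{slow}), two eigenvalues $\lambda_1,\lambda_2$ of the equilibrium cross the imaginary axis at $\tau=\tau_*$. The eigenvalue $\lambda_1$ vanishes at a complex point $\tau_c$. Two {\it Stokes lines} $\re\int_{\tau_c}^{\tau}\lambda_1\,d\tau=0$ join $\tau_c$ to real points $\tau_*^-<\tau_*<\tau_*^+$. The theorem says that solutions attracted before $\tau_*^-$ leave the equilibrium at $\tau_*^++O(\eps|\ln\eps|)$.

\medskip
The study of the delay in complex time goes back to Shishkova's example \cite{sh}, in which a buffer point already occurs. The general theory is due to Neishtadt \cite{nei87,nei88}; see \cite{NT} for a survey. Callot \cite{callot} developed the method of paths descending the relief $\re\int\lambda_1\,d\tau$, which is applied to the Hopf bifurcation in \cite{benoit}. F.~and M.~Diener \cite{dien} related the buffer point to the mismatch of two distinguished solutions. A treatment by blow-up is given in \cite{hayes}. In \cite{sh,dien,hayes} the equilibrium does not branch at $\tau_c$. Generically it does, and the motion near $\tau_c$ is then described by the Riccati equation of relaxation oscillation theory \cite{mr,callot}. This case was discussed in \cite{nei95}. The only complete proof known to us is that of \cite{nei26}. It makes several normalising changes of variables, matches the solution with Bessel functions near $\tau_c$, and carries a lower bound for the resulting oscillation back to the real axis.

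\medskip
We keep two ideas of \cite{nei88,nei95,nei26}. Different components of the solution are estimated along different directions in complex time, and the delay ends because two special solutions of the Riccati equation are different. The rest of the argument is replaced by three steps.

First, we estimate the derivative of the deviation from the slow solution. It satisfies a linear equation with a small remainder, so no change of variables is required. This is in the spirit of Kreiss's bounded derivative principle \cite{kreiss}.

Second, we tilt the Stokes lines so that the neutral component contracts at the rate $M\eps/|\tau-\tau_c|$, where $M$ is a large constant. This contraction dominates all the remainders. The tilt moves the ends of the lines by $O(\eps|\ln\eps|)$, which is the accuracy of the theorem. The estimate then reduces to an inequality at a point of maximum.

Third, we prove the escape by contradiction. If the solution stays near the equilibrium too long, the right Stokes line can be tilted in the opposite direction. The same estimate then holds along both Stokes lines up to distance $O(\eps^{2/3})$ from $\tau_c$, and the Riccati equation rules this out. Thus only upper bounds are needed.

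Apart from basic facts on differential equations, we use only the classical asymptotics of the Airy function.

\section{Formulation of conditions}\label{s_cond}

The conditions are those of \cite{nei26}. The functions $f,g$ are real and smooth. Fix a solution $\dK(\tau)$ of (\ref{slow}) on a real segment $I$, and put
$$
X_0(\tau)=X(\dK(\tau)),\qquad A(\tau)=f_x(X_0(\tau),\dK(\tau),0).
$$
Let $\lambda_j(\tau)$ be the eigenvalues of $A(\tau)$. On $I$, the real parts of $\lambda_3,\dots,\lambda_n$ are negative. The real parts of $\lambda_1,\lambda_2$ are negative for $\tau<\tau_*$ and positive for $\tau>\tau_*$, and they cross zero with non-zero speed. At $\tau_*$ we have $\lambda_2=\bar\lambda_1$ and $\im\lambda_1<0$. Put $\Psi(\tau)=\int_{\tau_*}^\tau\lambda_1\,d\tau$.

Near $\tau_*$ the system is analytic. An arc of a level curve of $\re\Psi$ in the upper half-plane, with real ends on either side of $\tau_*$, bounds a lens together with its mirror image. These lenses are enlarged as long as the following conditions hold in them:
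\begin{enumerate}
\item[1)] $X_0$ and $\dK$ are analytic;
\item[2)] $f,g$ are analytic in $x,\kappa$ and smooth in $\eps$ near the points $(X_0,\dK,0)$;
\item[3)] $\lambda_1\ne0$ and $\lambda_2\ne0$;
\item[4)] $\lambda_1$ and $\lambda_2$ are simple eigenvalues;
\item[5)] $\re(\be\lambda_j)<0$ for $j\ge3$, where $\be=-i\bar\lambda_1/|\lambda_1|$ is the unit tangent to the level curve of $\re\Psi$;
\item[6)] this tangent is not vertical.
\end{enumerate}
Let $K_*$ be the closure of the union of the lenses. Conditions A--E of \cite{nei26} are as follows.

\medskip
A, B. The set $K_*$ is bounded by a curve $\Gamma_*$ in the upper half-plane, with finite real ends $\tau_*^-<\tau_*^+$, and by its mirror image.

C. The slow solution is continuous on $K_*$.

D. Condition 3) fails only at a point $\tau_c\in\Gamma_*$, where $\lambda_1=0$, and at $\bar\tau_c$, where $\lambda_2=0$. The other eigenvalues do not vanish there.

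E. Conditions 2), 4), 5), 6) hold on all of $K_*$. At the corner $\tau_c$, conditions 5) and 6) refer to the two one-sided tangents of $\Gamma_*$.

\medskip
Put $x_c=X_0(\tau_c)$, $\kappa_c=\dK(\tau_c)$, $A_c=A(\tau_c)$ and $g_c=g(x_c,\kappa_c,0)$. Take a column $q$ and a row $l$ with $A_cq=0$, $lA_c=0$, $lq=1$. Define
$$
a=\tfrac12\,l f_{xx}(q,q),\qquad b=lf_\kappa,
$$
with the derivatives taken at $(x_c,\kappa_c,0)$. The conditions of general position are

\medskip
F. $a\ne0$.

G. $b\cdot g_c\ne0$.

\medskip\noindent
{\bf Remarks.} 1. We write $\tau=\sigma+i\nu$ and $\sigma_c=\re\tau_c$. Condition 6) means that $\im\lambda_1<0$ in $K_*\setminus\{\tau_c\}$. The curve $\Gamma_*$ is the graph of a Lipschitz function $h_*(\sigma)$, which we extend by zero outside $[\tau_*^-,\tau_*^+]$. Since the system is real, $\lambda_2(\tau)=\overline{\lambda_1(\bar\tau)}$.

\noindent
2. We do not use the auxiliary condition H of \cite{nei26}, nor the simplifying assumptions made there on the position of $\tau_c$ and the shape of the level curves.

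\section{Time of stability loss delay}

Let $(x(t),\kappa(t))$ be a solution of (\ref{system}) with $\kappa(t_0)=\dK(\tau_0)$, where $\tau_0=\eps t_0\in I$. The moment $\tau_0$ may depend on $\eps$.

\begin{theo}[Neishtadt \cite{nei26}]\label{main}
Under conditions A--G there are positive constants $C_1,\dots,C_5$ such that the following holds for all sufficiently small $\eps>0$. Suppose that $\tau_0<\tau_*^--C_1\eps|\ln\eps|$ and $|x(t_0)-X_0(\tau_0)|<C_2^{-1}$. Then

a) $|x(t)-X(\dK(\eps t))|+|\kappa(t)-\dK(\eps t)|<C_4\eps$ whenever
$$\tau_0+C_1\eps|\ln\eps|\le\eps t\le\tau_*^+-C_3\eps|\ln\eps|;$$

b) $|x(t_d)-X(\kappa(t_d))|>C_5^{-1}$ for some $t_d$ with $|\eps t_d-\tau_*^+|<C_3\eps|\ln\eps|$.
\end{theo}

From now on $x$ and $\kappa$ are regarded as functions of $\tau$. The proof uses one large parameter $M$. The positive constants $C,c$ may change from line to line. They, and the constants in $O(\cdot)$, do not depend on $\eps$, $M$ or the initial data unless we say otherwise. All statements are meant for sufficiently large $M$ and for $\eps$ sufficiently small depending on $M$.

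The lemmas are stated in Sections \ref{s_aux}--\ref{s_proof} and proved in Sections \ref{p_aux}--\ref{p_motion}.

\section{Auxiliary constructions}\label{s_aux}

\subsection{The slow solution in complex time}

Put
$$
d=d(\tau)=\min\{|\tau-\tau_c|,|\tau-\bar\tau_c|\},\qquad \Phi(\tau)=\re(\Psi(\tau)-\Psi(\tau_c)).
$$
Thus $\Phi=0$ on $\Gamma_*$. Let $P_1,P_2,P_3$ be the spectral projections of $A(\tau)$ corresponding to $\lambda_1$, to $\lambda_2$, and to all the other eigenvalues. If $n=2$, everything concerning $P_3$ is omitted. We enlarge $K_*$ to the compact set
$$
U=\{\sigma+i\nu:\ \tau_*^--r\le\sigma\le\tau_*^++r,\ \ |\nu|\le h_*(\sigma)+r|\sigma-\sigma_c|\}.
$$

\begin{lem}\label{l_slow}
For a sufficiently small fixed $r>0$, the slow solution extends continuously to $U$, and analytically except at $\tau_c,\bar\tau_c$. In $U$, conditions 2) and 4) hold, and
\begin{gather}
|X_0'|+|A^{-1}|+|P_j'|\le Cd^{-1/2},\qquad |X_0''|\le Cd^{-3/2},\qquad |P_j|\le C,\label{bounds}\\
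\im\lambda_1\le-cd^{1/2}.\label{vertical}
\end{gather}
In the upper half of $U$, for some constant $c_0>0$,
\begin{equation}\label{upper}
|\Phi|\le Cd^{3/2},\qquad \re\be\ge c,\qquad \re(\be\lambda_j)\le-3c_0\quad(j\ge3).
\end{equation}
There is a cube root $\mu$ of $-a\,(b\cdot g_c)$ with the following properties. In the variable $Z=\mu(\tau-\tau_c)$, the tangent sector of $K_*$ at $\tau_c$ is $|\arg Z|\le\pi/3$. Near $\tau_c$, with principal values of the powers,
\begin{equation}\label{puiseux}
\begin{gathered}
X_0=x_c-a^{-1}\mu Z^{1/2}q+O(d),\qquad \dK=\kappa_c+g_c(\tau-\tau_c)+O(d^{3/2}),\\
\Phi=-\tfrac43\re Z^{3/2}+O(d^2).
\end{gathered}
\end{equation}
\end{lem}

\begin{lem}\label{l_norm}
There are Hermitian inner products $\langle\cdot,\cdot\rangle_\tau$ on $\mC^n$, smooth in $\tau\in U$, such that
$$
\re\langle \omega A\eta,\eta\rangle_\tau\le\Bigl(\max_{j\ge3}\re(\omega\lambda_j)+c_0\Bigr)\|\eta\|_\tau^2
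$$
for all $\omega\in\mC$ with $|\omega|=1$ and all $\eta$ in the range of $P_3(\tau)$.
\end{lem}

\subsection{Two families of domains in the plane of the slow time}

Put
$$
\rho=(M^2\eps)^{2/3},\qquad L=M^2\eps|\ln\eps|,\qquad \alpha=\tau_*^--L,\qquad
\ph(\sigma)=\int_{\sigma_c}^{\sigma}\frac{ds}{|s-\sigma_c|+\rho}.
$$
In the upper half of $U$ introduce two tilted versions of $\Phi$:
$$
H_1=\Phi+M\eps\,\ph(\sigma),\qquad H_2=\Phi-M\eps\,|\ph(\sigma)|.
$$
Along a level curve of $H_1$, the function $\Phi$ decreases from left to right. Along a level curve of $H_2$, it decreases towards the line $\sigma=\sigma_c$ from both sides.

Given a function $H$ and numbers $E,\beta$, let $D$ be the union of the real segment $[\alpha,\beta]$, the set
$$
\{\sigma+i\nu\in U:\ \alpha\le\sigma\le\beta,\ \nu>0,\ H\le E\},
$$
and the mirror image of this set. We use two increasing families of such compact sets:
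$$
\begin{array}{llll}
D_1(\beta):& H=H_1,& E=-\rho^{3/2},& \alpha\le\beta\le\tau_*^+-L;\\[2pt]
D_2(E):& H=H_2,& E\le-\rho^{3/2},& \beta=\tau_*^++L.
\end{array}
$$
For $E<\min H_2$ the set $D_2(E)$ is the real segment $[\alpha,\tau_*^++L]$.

\begin{lem}\label{l_dom}
Each member $D$ of these families has the form $\{\alpha\le\sigma\le\beta,\ |\nu|\le h(\sigma)\}$, where $h\ge0$ depends continuously on $\sigma$ and $E$. Moreover:

(i) $d\ge c\rho$ in $D$.

(ii) $h(\alpha)=0$. In the first family, $h(\sigma)>0$ for $\sigma\ge\tau_*^-+L$. In the second, $h(\beta)=0$.

(iii) Every point $\tau\in D$ with $h(\re\tau)>0$ is the terminal point of three smooth arcs in $D$ whose unit tangents $\be_1,\be_2,\be_3$ at $\tau$ satisfy
$$
\re(\be_1\lambda_1)\le-\frac{cM\eps}{d},\qquad \re(\be_2\lambda_2)\le-\frac{cM\eps}{d},\qquad \max_{j\ge3}\re(\be_3\lambda_j)\le-2c_0.
$$
\end{lem}

\subsection{Riccati equation}

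Put $S_R=\{s\in\mC:\ |s|\ge R,\ |\arg s|\le\pi/3\}$ for $R>0$.

\begin{lem}\label{l_ric}
The equation $dy/ds=s-y^2$ has no solution that is continuous in $S_R$, analytic in its interior, and satisfies $y=s^{1/2}+O(1/|s|)$ in $S_R$.
\end{lem}

\section{Lemmas about continuation of solutions}\label{s_cont}

Introduce the deviations from the slow solution and the derivative of the fast deviation:
$$
\xi=x-X_0(\tau),\qquad k=\kappa-\dK(\tau),\qquad u=\xi'.
$$
For $\tau\in U$ and small $\xi,k$, Taylor's formula gives
\begin{equation}\label{eq_xi}
\eps(X_0'+u)=A\xi+O(|\xi|^2+|k|+\eps),\qquad k'=O(|\xi|+|k|+\eps).
\end{equation}
Differentiating $\eps x'=f$ gives $\eps x''=f_xx'+f_\kappa g$. On the slow solution, $AX_0'+f_\kappa g=0$. Subtracting these identities and using (\ref{bounds}), we obtain
\begin{equation}\label{eq_u}
\eps u'=Au+O\bigl((|\xi|+|k|+\eps)(|u|+d^{-1/2})+\eps d^{-3/2}\bigr).
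\end{equation}
We measure $u$ by
$$
N(\tau)=d^{1/2}\max_{j=1,2,3}\|P_ju\|_\tau ,
$$
which is comparable with $d^{1/2}|u|$. Call the solution {\it regular in $D$} if it extends analytically to a neighbourhood of $D$ and
\begin{equation}\label{regular}
N\le1,\qquad |\xi|+|k|\le\theta d^{1/2}\qquad\text{in } D.
\end{equation}
Here $\theta>0$ is a small constant, independent of $M$, which is fixed in the proof of the next lemma. In both lemmas of this section we assume that $k(\alpha)=O(\eps)$.

\begin{lem}\label{l_main}
Let $D$ belong to one of the two families. Suppose that the solution is regular in $D$ and that
\begin{equation}\label{data}
N(\sigma)\le\tfrac12\quad\text{at all points $\sigma\in[\alpha,\beta]$ with } h(\sigma)=0.
\end{equation}
Then in $D$ we have
\begin{equation}\label{estimates}
|\xi|\le C\eps d^{-1},\qquad |k|\le C\eps d^{-1/4},\qquad N\le\tfrac12 .
\end{equation}
\end{lem}

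\begin{lem}\label{l_cont}
Suppose that the solution is regular in the smallest member of one of the families, and that (\ref{data}) holds for all its members. Then the solution is regular and satisfies (\ref{estimates}) in all its members.
\end{lem}

\section{Proof of Theorem \ref{main}}\label{s_proof}

\subsection{Motion on the real axis}

We need two standard facts about motion in real time. The first is the initial layer estimate; cf.\ \cite{vb}.

\begin{lem}\label{l_entry}
If $C_2$ is sufficiently large, then for $\tau_0\le\tau\le(\tau_*^-+\tau_*)/2$ we have
$$
|k|\le C\eps,\qquad |\xi|\le C\eps+C\exp(-c(\tau-\tau_0)/\eps).
$$
\end{lem}

\begin{lem}\label{l_window}
There is a constant $\theta_1>0$ with the following property. If $|\xi|+|k|\le\theta_1$ on one of the real segments $|\tau-\tau_*^\pm|\le2L$, then $N\le1/2$ and $|\xi|+|k|\le\theta d^{1/2}$ on the corresponding segment $|\tau-\tau_*^\pm|\le L$.
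\end{lem}

Fix $M$ so large that all the lemmas apply, and set
$$
C_1=C_3=3M^2,\qquad C_5=2/\theta_1 .
$$

\subsection{Motion up to the buffer point}

We have $\tau_0<\tau_*^--3L$. By Lemma \ref{l_entry}, $|\xi|+|k|=O(\eps)$ on $[\tau_0+L,\tau_*^-+2L]$. By Lemma \ref{l_window}, $N\le1/2$ on $[\alpha,\tau_*^-+L]$, and the solution is regular in $D_1(\alpha)=\{\alpha\}$. By Lemma \ref{l_dom}(ii), condition (\ref{data}) holds for the whole first family.

Lemma \ref{l_cont} now gives (\ref{estimates}) in $D_1(\tau_*^+-L)$. On the real axis $d\ge\im\tau_c$, so
\begin{equation}\label{real}
|\xi|+|k|\le C\eps\ \text{ on }[\tau_0+L,\tau_*^+-L],\qquad N\le\tfrac12\ \text{ on }[\alpha,\tau_*^+-L].
\end{equation}
This proves statement a).

\subsection{Escape from the equilibrium}

Suppose that b) fails for a sequence of values $\eps\to0$ and corresponding solutions. Then $|x-X(\kappa)|\le\theta_1/2$ on the segment $|\tau-\tau_*^+|\le2L$, as long as the solution exists. In particular, $\kappa'$ is bounded there. By (\ref{real}) we get $k=O(L)$ and $|\xi|\le\theta_1/2+O(L)$. So the solution exists on the whole segment, and Lemma \ref{l_window} applies.

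Together with (\ref{real}), this shows that the solution is regular in the real segment $[\alpha,\tau_*^++L]$, with $N\le1/2$ at all its points. By Lemma \ref{l_cont}, the estimates (\ref{estimates}) hold in
$$
D=D_2(-\rho^{3/2}).
$$

Put $\tau=\tau_c+\eps^{2/3}s/\mu$. By (\ref{puiseux}), as $\eps\to0$,
$$
\frac{H_2+\rho^{3/2}}{\eps}\ \to\ M^2-\frac43\re s^{3/2}-M\ln\bigl(1+M^{-4/3}|\re(s/\mu)|\bigr),
$$
uniformly on compact subsets of the sector $|\arg s|\le\pi/3$. In this sector the homogeneous functions $\re s^{3/2}$ and $|\re(s/\mu)|$ are non-negative. They have no common zero $s\ne0$, because the first vanishes only on the sides of the sector, and these sides are not vertical in the $\tau$-plane. Hence the limit is negative in $S_R$ for some $R$. Also, $U$ contains the part of the sector close to $\tau_c$. Therefore every compact subset of $S_R$ corresponds to a subset of $D$ when $\eps$ is small.

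Let $s$ range over such a compact subset, on which the constants may now depend. Then $d$ is of order $\eps^{2/3}$. By (\ref{bounds}), (\ref{puiseux}) and (\ref{estimates}),
$$
x-x_c=O(\eps^{1/3}),\qquad \kappa-\kappa_c=g_c(\tau-\tau_c)+O(\eps^{5/6}),\qquad \eps x'=O(\eps^{2/3}).
$$
The equation $\eps x'=f$ gives $A_c(x-x_c)=O(\eps^{2/3})$. Hence $x-x_c=zq+O(\eps^{2/3})$, where $z=l(x-x_c)$. Applying $l$ to the same equation, we get
$$
\eps z'=(b\cdot g_c)(\tau-\tau_c)+az^2+O(\eps^{5/6}).
$$
Since $\mu^3=-a\,(b\cdot g_c)$, the function $y_\eps(s)=-a\mu^{-1}\eps^{-1/3}z$ satisfies
$$
\frac{dy_\eps}{ds}=s-y_\eps^2+O(\eps^{1/6}),\qquad |y_\eps-s^{1/2}|\le\frac{C}{|s|}+O(\eps^{1/3}).
$$
The term $C/|s|$ comes from the bound $|\xi|\le C\eps/d$, so this constant $C$ does not depend on the compact subset.

By the Arzel\`a--Ascoli theorem, a subsequence of $y_\eps$ converges uniformly on compact subsets of $S_R$. Its limit solves $dy/ds=s-y^2$ and satisfies $|y-s^{1/2}|\le C/|s|$ in $S_R$. This contradicts Lemma \ref{l_ric}. Statement b), and with it Theorem \ref{main}, is proved.

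\section{Proofs of lemmas about the slow solution and the domains}\label{p_aux}

\proofof{l_slow}
At points of $K_*$ other than $\tau_c,\bar\tau_c$ the matrix $A$ is invertible. There the slow system is a regular analytic equation, and its solution extends across the boundary. By symmetry it remains to study $\tau_c$.

We use the usual desingularisation of the slow system. In the space of $(x,\kappa,\tau)$ consider the analytic vector field
$$
V=\bigl(-(\adj f_x)f_\kappa g,\ (\det f_x)\,g,\ \det f_x\bigr),
$$
where $\adj$ denotes the adjugate matrix and $\eps=0$. This field is tangent to the graph of the slow solution. We have $\adj A_c=\Lambda\,ql$, where $\Lambda=\lambda_2(\tau_c)\cdots\lambda_n(\tau_c)\ne0$. So at the point $(x_c,\kappa_c,\tau_c)$,
$$
V=(-\Lambda\,(b\cdot g_c)\,q,\,0,\,0)\ne0.
$$
The local first integrals of $V$ are constant on the graph. By condition C, the graph therefore lies on the integral curve through this point.

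This curve is parametrised analytically by $z=l(x-x_c)$. On it $x=x_c+zq+O(z^2)$ and $\kappa=\kappa_c+O(z^2)$. Perturbation of the simple eigenvalue gives $\lambda_1=2az+O(z^2)$. Hence
$$
\frac{d\tau}{dz}=-\frac{2az}{b\cdot g_c}+O(z^2),\qquad \tau-\tau_c=-\frac{az^2}{b\cdot g_c}+O(z^3).
$$
Thus $X_0,\dK,\lambda_1,P_j$ are analytic functions of $(\tau-\tau_c)^{1/2}$, and $|\lambda_1|$ and $|\det A|$ are of order $d^{1/2}$. This gives (\ref{bounds}) and the bound for $\Phi$.

For any cube root $\mu$ of $-a\,(b\cdot g_c)$ we obtain
$$
z=\pm a^{-1}\mu Z^{1/2}+O(d),\qquad \Phi=\pm\tfrac43\re Z^{3/2}+O(d^2).
$$
So three arcs $\Phi=0$ issue from $\tau_c$, at angles of $120^\circ$. We have $\Phi=0$ on $\Gamma_*$, and $\Phi<0$ below it, since $\partial\Phi/\partial\nu=-\im\lambda_1>0$. Hence $K_*$ occupies one of the three sectors. Choose $\mu$ so that this sector is tangent to $|\arg Z|\le\pi/3$. The inequality $\Phi<0$ selects the lower sign, which gives (\ref{puiseux}).

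As $\tau\to\tau_c$ in $K_*$, the limits of $\be(\tau)$ fill the arc of $60^\circ$ between the two one-sided tangents of $\Gamma_*$. Each of the inequalities $\re\be>0$ and $\re(\be\lambda_j(\tau_c))<0$ defines an open half-circle. By condition E it contains both ends of the arc. So it contains the whole arc, and a slightly longer one. The last two inequalities in (\ref{upper}) therefore hold near $\tau_c$ in a slightly wider sector. Away from $\tau_c$ they hold near the upper half of $K_*$ by compactness. Every point of $U$ is within distance $Crd$ of $K_*$, so they hold in the upper half of $U$ for small $r$. Since $\im\lambda_1=-|\lambda_1|\re\be$, we get (\ref{vertical}) there. In the lower half of $U$, (\ref{vertical}) follows from 6) by compactness.
\done

\proofof{l_norm}
At a given point $\tau$, choose a basis of the range of $P_3$ in which $A$ is triangular. Rescale the basis so that the off-diagonal part has norm less than $c_0/2$. Complete it to a basis of $\mC^n$ and declare that basis orthonormal. By continuity of $A$ and $P_3$, this inner product satisfies the required inequality in a neighbourhood of $\tau$. The inequality is linear in the inner product, so a partition of unity on $U$ completes the proof.
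\done

\proofof{l_dom}
By (\ref{vertical}), $\partial H/\partial\nu=\partial\Phi/\partial\nu\ge cd^{1/2}$. Since $M\eps=\rho^{3/2}/M$ and $|\ph|\le|\sigma-\sigma_c|/\rho$, we have
\begin{equation}\label{tilt}
|H-\Phi|\le M^{-1}\rho^{1/2}|\sigma-\sigma_c|\le M^{-1}\bigl(\rho^{3/2}+|\sigma-\sigma_c|^{3/2}\bigr).
\end{equation}
At $\nu=h_*(\sigma)$ we have $\Phi\ge0$. Hence $\Phi\ge c|\sigma-\sigma_c|^{3/2}$ on the upper edge of $U$, and (\ref{tilt}) gives $H>-\rho^{3/2}\ge E$ there. So $D$ has the stated form: $h(\sigma)=0$ if $H(\sigma)\ge E$, and otherwise $h(\sigma)$ is the unique root of $H(\sigma+ih)=E$.

(i) On the real axis $d\ge\im\tau_c$. At points where $H\le-\rho^{3/2}$, the bounds (\ref{tilt}) and $|\Phi|\le Cd^{3/2}$ give $\rho^{3/2}\le Cd^{3/2}+\rho^{3/2}/M$. Hence $d\ge c\rho$.

(ii) On the real axis $\Phi(\tau_*^\pm)=0$ and $\Phi'=\re\lambda_1$. Therefore $\Phi\ge cL$ at $\tau_*^--L$ and at $\tau_*^++L$, while $\Phi\le-cL$ on $[\tau_*^-+L,\tau_*^+-L]$. It remains to note that $M\eps|\ph|+\rho^{3/2}\le M\eps|\ln\eps|=L/M$.

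(iii) Let $h(\sigma)>0$. By (ii), $\sigma>\alpha$, and in the second family also $\sigma<\beta$.

Suppose first that $\nu<h(\sigma)$. Arrive at $\tau$ vertically from above, so that $\be_1=-i$. Then $\re(\be_1\lambda_1)=\im\lambda_1\le-cd^{1/2}$. This suffices, because $d^{3/2}\ge cM^2\eps$ by (i). If also $\nu\ge0$, take for the third arc a short segment with direction $\be_3=\be(\tau)$. It comes from the left, so it lies in $D$, and (\ref{upper}) applies.

Now let $\nu=h(\sigma)$. By the implicit function theorem, the graph of $h$ is smooth near $\tau$, except for a possible corner at $\sigma_c$. Let $\tilde\be$ be the unit tangent of the arc of the graph arriving from the left. Differentiating $H=E$ along this arc gives
\begin{equation}\label{tangent}
\re(\tilde\be\lambda_1)=\mp\frac{M\eps\,\re\tilde\be}{|\sigma-\sigma_c|+\rho}.
\end{equation}
The plus sign occurs only for $H=H_2$ and $\sigma>\sigma_c$. The left side equals $|\lambda_1|\im(\tilde\be/\be)$, and $|\lambda_1|\ge c\rho^{1/2}$. So $\im(\tilde\be/\be)=O(1/M)$. Since $\re\tilde\be>0$ and $\re\be\ge c$, it follows that $\tilde\be=\be+O(1/M)$.

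By (\ref{upper}) we can thus take $\be_3=\tilde\be$, and $\re\tilde\be\ge c$. By (i), $|\sigma-\sigma_c|+\rho\le Cd$, so the modulus of (\ref{tangent}) is at least $cM\eps/d$. If the sign in (\ref{tangent}) is minus, take $\be_1=\tilde\be$. If it is plus, arrive along the graph from the right, so that $\be_1=-\tilde\be$.

The arcs for $\be_2$, and for $\be_3$ when $\nu<0$, are the mirror images of the arcs for $\be_1$ and $\be_3$ ending at $\bar\tau$.
\done

\section{Proof of the lemma about Riccati equation}

\proofof{l_ric}
The Airy function is an entire solution of $w''=sw$, with $\Ai(0)\ne0$ and $\Ai'(0)\ne0$; in this proof a prime means $d/ds$. As $s\to\infty$ in the sector $|\arg s|\le\pi/3$,
$$
\Ai(s)=\frac{\exp(-\frac23s^{3/2})}{2\sqrt\pi\,s^{1/4}}\bigl(1+O(|s|^{-3/2})\bigr),\qquad
\frac{\Ai'(s)}{\Ai(s)}=-s^{1/2}+O(|s|^{-1});
$$
see \cite[Chapter 11]{olver}. The functions $w_\pm(s)=\Ai(e^{\mp2\pi i/3}s)$ solve the same equation. On the ray $\arg s=\pm\pi/3$, both $\Ai$ and $w_\pm$ are $O(|s|^{-1/4})$, and
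$$
w_\pm'/w_\pm=s^{1/2}+O(|s|^{-1}).
$$
In particular, $\Ai$ and $w_\pm$ are linearly independent, so every solution is bounded on these rays.

Suppose that $y$ is a solution as in the lemma. Then $w=\exp\int y\,ds$ satisfies $w''=sw$, and so extends to a non-zero entire solution. On the ray $\arg s=\pm\pi/3$ the Wronskian
$$
ww_\pm'-w'w_\pm=ww_\pm\,(w_\pm'/w_\pm-y)
$$
tends to zero. Since it is constant, $w$ is proportional to both $w_+$ and $w_-$. This is impossible, because the two numbers $w_\pm'(0)/w_\pm(0)=e^{\mp2\pi i/3}\Ai'(0)/\Ai(0)$ are different.
\done

\section{Proofs of lemmas about continuation of solutions}

\proofof{l_main}
{\it Estimates of $\xi$ and $k$.} Choose $\theta$ so small that (\ref{regular}) keeps $(x,\kappa)$ in a compact part of the domain of analyticity of $f,g$, where (\ref{eq_xi}) and (\ref{eq_u}) hold. Since $N\le1$, we have $|u|\le Cd^{-1/2}$. Multiplying the first equation in (\ref{eq_xi}) by $A^{-1}$ gives
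$$
|\xi|\le Cd^{-1/2}\bigl(\eps d^{-1/2}+|k|+|\xi|^2\bigr).
$$
Here $Cd^{-1/2}|\xi|^2\le C\theta|\xi|$, and we fix $\theta$ so that $C\theta\le1/2$. Then
\begin{equation}\label{xi_k}
|\xi|\le C\bigl(\eps d^{-1}+d^{-1/2}|k|\bigr),\qquad |k'|\le C\bigl(\eps d^{-1}+d^{-1/2}|k|\bigr).
\end{equation}

Join $\alpha$ to $\tau\in D$ by a real segment followed by a vertical one. The integrals of $d^{-1/2}$ and $d^{-3/4}$ along this path are bounded by a constant. Moreover, $d\ge c\,d(\tau)$ on the path. This is clear on the real segment, and on the vertical one if $|\nu|\le\im\tau_c$. If $|\nu|>\im\tau_c$, then $d(\tau)\le C|\sigma-\sigma_c|$ because $h_*$ is Lipschitz, while $d\ge|\sigma-\sigma_c|$ on the vertical segment.

Consequently the integral of $d^{-1}$ along the path is at most $Cd(\tau)^{-1/4}$. Gronwall's inequality gives $|k|\le C\eps d^{-1/4}$, and then (\ref{xi_k}) gives $|\xi|\le C\eps/d$.

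\smallskip
{\it Estimate of $N$.} Substitute these bounds into (\ref{eq_u}), and put $u_j=P_ju$. Using (\ref{bounds}) for $P_j'$, we get
\begin{equation}\label{eq_uj}
\eps u_j'=Au_j+O(\eps d^{-3/2}),\qquad j=1,2,3.
\end{equation}
Fix $j$, and let $\tau$ be a point where the function $Y=d\,\|u_j\|_\tau^2$ attains its maximum over $D$. If $h(\re\tau)=0$, then $Y\le1/4$ by (\ref{data}).

Otherwise take the arc from Lemma \ref{l_dom}(iii) with tangent $\be_j$. At its terminal point $\tau$,
$$
\re\langle\be_jAu_j,u_j\rangle_\tau\le-\frac{cM\eps}{d}\,\|u_j\|_\tau^2 .
$$
For $j=1,2$ this holds because $Au_j=\lambda_ju_j$. For $j=3$ it follows from Lemma \ref{l_norm}, since $M\eps/d\le CM\eps/\rho\le c_0$.

Let $\partial$ denote the one-sided derivative along the arc at $\tau$. Since $\tau$ is a point of maximum, $\partial Y\ge0$. The derivatives of $d$ and of the inner product are bounded, and $|u_j|\le Cd^{-1/2}$. So (\ref{eq_uj}) gives
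$$
0\le\eps\,\partial Y\le2d\,\re\langle\be_jAu_j,u_j\rangle_\tau+\frac{C\eps}{d}\le\frac{\eps}{d}\,(C-cMY).
$$
Hence $Y\le C/M\le1/4$. In both cases $Y\le1/4$ throughout $D$, so $N\le1/2$.
\done

\proofof{l_cont}
Continue the solution first along the real axis and then along vertical segments. The set of points reached in this way is open, and the solution is single-valued and analytic in it.

Suppose that the solution is regular in a member $D$. By Lemmas \ref{l_main} and \ref{l_dom}(i),
$$
N\le\tfrac12,\qquad |\xi|+|k|\le C\eps/d\le CM^{-2}d^{1/2}\le\tfrac12\theta d^{1/2}\qquad\text{in }D.
$$
The members depend continuously on the parameter of the family, so the solution is regular in all nearby members.

Now suppose that it is regular in all members preceding $D$. Their union is dense in $D$, and on this union $(x,\kappa)$ stays in a compact part of the domain of analyticity of $f,g$. For the given $\eps$, Cauchy's existence theorem extends the solution to discs of a fixed radius about all points of the union. So the solution reaches all of $D$, and (\ref{regular}) holds there by continuity.

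Hence the solution is regular in every member, and Lemma \ref{l_main} gives (\ref{estimates}).
\done

\section{Proofs of lemmas about motion on the real axis}\label{p_motion}

\proofof{l_entry}
On the part of $I$ under consideration, the spectrum of $A$ lies in the open left half-plane. So there is a smooth positive definite matrix $Q(\tau)$ with $A^TQ+QA=-\mathrm{Id}$. Along the solution, the vector $v=f(x,\kappa,\eps)$ satisfies $\eps v'=f_xv+\eps f_\kappa g$.

As long as $|\xi|+|k|$ stays below a sufficiently small constant, we have $\eps(v^TQv)'\le-c|v|^2+C\eps|v|$. Hence
$$
|v|\le C|v(\tau_0)|\exp(-c(\tau-\tau_0)/\eps)+C\eps .
$$
Also $v=A\xi+O(|\xi|^2+|k|+\eps)$, so both $|\xi|$ and $|k'|$ are at most $C(|v|+|k|+\eps)$. Since $k(\tau_0)=0$ and $\int|v|\,d\tau=O(\eps)$, Gronwall's inequality gives $k=O(\eps)$. The bound for $\xi$ follows.

Finally, $|v(\tau_0)|\le C(C_2^{-1}+\eps)$. So for large $C_2$ the assumed smallness of $|\xi|+|k|$ is never violated.
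\done

\proofof{l_window}
The matrix $A_0=A(\tau_*^\pm)$ has no eigenvalues on the imaginary axis. On the segment $|\tau-\tau_*^\pm|\le2L$ we have $|u|\le C/\eps$ by (\ref{eq_xi}). By (\ref{eq_u}), for small $\eps$,
$$
\eps u'=A_0u+O\bigl(\theta_1(|u|+1)\bigr).
$$
Apply variation of constants to the stable component of $u$ forwards from $\tau-T\eps$, and to the unstable component backwards from $\tau+T\eps$. If both points lie in the segment, this gives
$$
|u(\tau)|\le C\bigl(\exp(-cT)+\theta_1\bigr)\max_{|\tau'-\tau|\le T\eps}|u(\tau')|+C\theta_1 .
$$
Fix $T$ large and take $\theta_1$ small, so that the coefficient of the maximum is at most $1/2$. Iterating $p=\lfloor L/(T\eps)\rfloor$ times, we obtain
$$
|u|\le C\theta_1+C\,2^{-p}/\eps\qquad\text{for }|\tau-\tau_*^\pm|\le L.
$$
For large $M$ the last term tends to zero with $\eps$. So $N\le1/2$ if $\theta_1$ is small enough. The second assertion holds as soon as $\theta_1\le\theta(\im\tau_c)^{1/2}$.
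\done

\end{document}
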